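\documentclass[aps,prb,onecolumn,amssymb]{revtex4}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{Polynomial-time quantum annealing of planar Ising spin-glasses\\
by Green's function Monte Carlo with cross-breeding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Green's function Monte Carlo (GFMC) version of Quantum Annealing (QA) that provably solves the planar Ising spin-glass in zero longitudinal field. Stella and Santoro found that GFMC-QA with single spin-flips behaves on this problem like classical annealing, whose residual energy appears to decay only logarithmically. We replace the single spin-flips by flips of clusters bred from the walkers themselves, keep one replica for each position of a frustration defect, and switch on the bonds one at a time. No trial wavefunction is needed. With high probability the algorithm returns the exact ground state of $N$ spins after $O(N^5\ln N)$ operations. On the square lattice, $\tau$ operations per spin give a residual energy per spin $O((\ln\tau/\tau)^{1/8})$, however large the lattice. The mechanism is that every ground-state level crossing met along the way is a flip of at most two bred clusters. This also gives an inverse-polynomial spectral gap along the whole schedule. All results are analytical. The algorithm is slower than exact matching methods and implies no quantum speed-up.
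\end{abstract}

\maketitle

\section{Introduction}

In Quantum Annealing (QA) one adds a kinetic term to a classical cost function and then removes it, in the hope that the system is left in the classical minimum \cite{KN}. A standard test is the two-dimensional Ising spin-glass,
\begin{equation}\label{model}
H=H_{cl}+H_{kin},\qquad H_{cl}=-\sum_{\langle i,j\rangle}J_{ij}\,\sigma^z_i\sigma^z_j ,
\end{equation}
usually with $H_{kin}=-\Gamma\sum_i\sigma^x_i$. Performance is measured by the residual energy per spin $\epsilon_{res}$ left after a time $\tau$. Phenomenological arguments and simulations indicate a decay as a power of $1/\ln\tau$, both for classical annealing (CA) \cite{HF} and for QA by Path-Integral Monte Carlo (PIMC) \cite{SMTC}. The advantage of PIMC-QA over CA was later traced to time discretization and to the measurement protocol \cite{Heim}.

Stella and Santoro \cite{SS} implemented QA by Green's function Monte Carlo (GFMC), on a square lattice with couplings uniform in $[-2,2]$. Their residual energies decayed like those of CA, at a higher cost, and more slowly than those of PIMC-QA. They concluded that GFMC-QA cannot compete unless much better trial wavefunctions are found. They also compared GFMC to a genetic algorithm, and remarked that it lacks cross-breeding.

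Later work has concentrated on the trial wavefunction. Neural-network states greatly improve GFMC for the Ising chain \cite{Inack} and have been used to study the spin-glass transition \cite{BP,Brod}. Boltzmann-like states reach very large Rydberg arrays \cite{GSW}. These results are numerical. On the rigorous side, the convergence theorems for PIMC-QA and GFMC-QA \cite{MN} use schedules $\Gamma\sim t^{-c/N}$, which take a time exponential in the number $N$ of spins. The polynomial bound of Ref.~\cite{Bravyi} for projector Monte Carlo assumes that a good trial state is given, and unguided walkers can fail even when the gap is large \cite{JJL}. We know of no polynomial guarantee for either form of simulated QA on the two-dimensional spin-glass.

Here we add cross-breeding to GFMC-QA and obtain such a guarantee with no trial wavefunction at all. We consider Eq.~(\ref{model}) on any connected simple planar graph, such as the square lattice with free boundaries in at least one direction. The couplings are independent, with probability densities bounded by $\phi$. For the distribution of Ref.~\cite{SS}, $\phi=1/4$. We prove three things.
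\begin{enumerate}
\item[i)] A kinetic term bred from earlier ground states keeps the spectral gap inverse-polynomial along the whole schedule (Theorem~\ref{gap}).
\item[ii)] GFMC-QA with cross-breeding finds the exact ground state with probability at least $1-2\delta$ in $O(N^5\ln(N/\delta))$ operations (Theorem~\ref{main}). The same holds for every planar instance with integer couplings.
\item[iii)] On the ensemble of Ref.~\cite{SS}, with free or periodic boundaries, $\epsilon_{res}$ decays as a power of the computational cost per spin (Corollary~\ref{res}).
\end{enumerate}

The planar problem is well known to reduce to a minimum-weight $T$-join or matching, and so to be solvable in polynomial time \cite{Bieche,Barahona}. A polynomial randomized scheme for counting perfect matchings in general graphs has also been announced \cite{FPRAS}. Annealers and cluster heuristics, in contrast, have been observed to scale exponentially on planar benchmarks \cite{MKT}. Our algorithm belongs to this second family: it flips clusters and weighs configurations by their energy, and it calls no matching or Pfaffian routine.

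Several ingredients are borrowed. Clusters defined by the disagreement of two replicas are used in Refs.~\cite{Houdayer,ZOK}, and flipping them in a third configuration is P\'al's triadic crossover \cite{Pal}. Mobile defects appear in the worm algorithm \cite{Wang} and, as holes, in the annealing algorithm for the permanent \cite{JSV}. A population with one individual per subproblem was analyzed for shortest paths in Ref.~\cite{DHK}. Multi-spin, adaptive and genetic variants of QA were proposed in Refs.~\cite{MT,DA,Chancellor}. The height function of Sec.~\ref{clusters} is close to the potentials of Seb\H{o} \cite{Sebo} and to the edge values from which Cygan, Gabow and Sankowski recover blossoms \cite{CGS}. What we add is the exchange property of Lemma~\ref{cut}, which we prove directly, and its use to control an entire annealing run.

Section~\ref{ideas} defines the algorithm. Section~\ref{clusters} proves the exchange property, and Sec.~\ref{fixed} applies it to level crossings and gaps. Section~\ref{anneal} analyzes the annealing, and Sec.~\ref{concl} discusses the scope of the results.

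\section{Green's Function Monte Carlo with cross-breeding: ideas}\label{ideas}

\subsection{Replicas}

Draw the graph $G$ in the plane. It has $m\le3N$ bonds and $K=m-N+1$ plaquettes, and we may assume $K\ge1$. A \emph{face} is either a plaquette or the outer region $o$. We write $f=st$ if the bond $f$ has the faces $s$ and $t$ on its two sides, allowing $s=t$. This makes the bonds the edges of the dual graph, which is connected. All paths and cycles below are in the dual graph.

Sets are added modulo 2, so $x+y$ is the symmetric difference, and we write $f$ for $\{f\}$. For a set of bonds $x$, let $\partial x$ be the set of faces of odd degree in $x$. By planar duality, $\partial C=\emptyset$ exactly when $C$ is the domain wall around some cluster of spins, not necessarily connected. We call such a set a \emph{wall}.

Up to a global flip, a spin configuration is determined by its set $x$ of unsatisfied bonds. Dropping a constant, its energy is
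\begin{equation}
w(x)=\sum_{f\in x}w_f,\qquad w_f=2|J_f| .
\end{equation}
The sets that occur are those with $\partial x=T$, where $T=\partial\{f:J_f<0\}$ is the set of frustrated faces. For each face $v$ we introduce a replica with configuration space
\begin{equation}
\Omega_v=\{x:\ \partial x=T+o+v\}.
\end{equation}
The replica $o$ is the original problem. The replica $v$ is the spin-glass obtained by reversing the couplings along a path from $v$ to $o$, which changes the frustration of the plaquette $v$ and of no other.

For a wall $C$, define $X_C|x\rangle=|x+C\rangle$. This is the product of the $\sigma^x_i$ over the cluster bounded by $C$. We always work with states that are even under the global flip.

Almost surely the weights $w_f$ are linearly independent over the rationals, and we assume this throughout. In particular, different sets of bonds have different energies.

\subsection{Schedule}

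Set $G_K=G$. Obtain $G_{k-1}$ from $G_k$ by deleting a bond that separates a plaquette from the outer face. Then $G_0$ is a spanning tree. It has one face, and its ground state is $x=\emptyset$.

Stage $k$ of the annealing passes from $G_{k-1}$ to $G_k$. It adds a bond $b=op$, which closes a new plaquette $p$. During this stage the faces, $T$ and $\Omega_v$ refer to $G_k$, which has $k+1\le m$ faces.

Forgetting $b$ is a bijection from the new $\Omega_v$ to the old $\Omega_v$ for $v\ne p$, and from $\Omega_p$ to the old $\Omega_o$. Its inverse includes $b$ or omits it, as the parity at $p$ requires. Each replica therefore inherits a configuration $x^0_v$ from the previous stage. If that stage ended in the ground states, then $x^0_v$ is the ground state of $\Omega_v$ when $b$ is given weight zero.

Each replica also carries a \emph{representative} $y_v$, initially equal to $x^0_v$. Stage $k$ gives $b$ its full weight $w_b$ and performs $k$ \emph{rounds}. A round consists of cross-breeding followed by one GFMC run in each replica. The final representatives are passed to the next stage, and the output of the algorithm is $y_o$ after stage $K$.

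\subsection{Cross-breeding and propagation}

The \emph{parents} of a face $u$ are $x^0_u$ and $y_u$. The \emph{children} of a face $v$ are the configurations
\begin{equation}\label{children}
a_u+g\qquad\text{and}\qquad a_u+g+(a_s+a_t+f).
\end{equation}
Here $g=uv$ with $u\neq v$, $f=st$ with $s\ne t$, and $a_u,a_s,a_t$ are any parents of $u,s,t$. All children lie in $\Omega_v$. The first kind is a copy of a neighboring replica, with its defect moved across $g$. The second kind also flips the spins on which two other adjacent replicas disagree.

List the children of $v$ at the start of the round as $c_1,\dots,c_{n_v}$, keeping repetitions. The degrees of the faces sum to at most $2m$, so
\begin{equation}\label{count}
\sum_v n_v\le 2m(2+8m)\le20m^2 .
\end{equation}
The Hamiltonian of replica $v$ in this round is
\begin{equation}\label{Hround}
H_v(t)=w-\Gamma(t)\sum_{j=1}^{n_v}X_{y_v+c_j},\qquad
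\Gamma(t)=\frac{2}{n_v}\max(1-t,0),\qquad 0\le t\le1+t_v ,
\end{equation}
where $w$ acts diagonally. There is no sign problem. The field is ramped linearly to zero and then held there for a time $t_v$.

We simulate $-\partial_t\psi=H_v\psi$ by continuous-time GFMC \cite{TC}, without importance sampling. Each of $M_v$ independent walkers starts at $y_v$, applies each of the $n_v$ cluster flips at rate $\Gamma(t)$, and carries the weight
\begin{equation}\label{weight}
\omega(t)=\exp\Big\{-\int_0^t\big[w(x(t'))-n_v\Gamma(t')\big]\,dt'\Big\}.
\end{equation}
Differentiating shows that the average of $\omega(t)\,\delta_{x(t),x}$ solves the imaginary-time equation exactly. At the end of the run a branching step selects one walker with probability proportional to $\omega$. Its configuration becomes the new $y_v$.

For a tolerance $\delta\in(0,1)$, and with $W=\sum_f w_f$, the parameters are
\begin{equation}\label{par}
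\Delta=\frac{\delta}{26\,\phi\,m^4},\qquad
\eta=\frac{\delta}{2m^3},\qquad
M_v=\lceil 3n_v\ln(1/\eta)\rceil,\qquad
t_v=\frac{W+\ln(M_v/\eta)}{\Delta}.
\end{equation}

\section{Bred clusters for the planar Ising spin-glass}\label{clusters}

In this section the weights are arbitrary positive numbers for which every $\Omega_v$ has a unique ground state $x_v$, of energy $E_v$. For a bond $f=st$ with $s\ne t$, define its \emph{bred wall} and its \emph{height},
\begin{equation}
Z_f=x_s+x_t+f,\qquad h(f)=\tfrac12\,(E_s+E_t+w_f).
\end{equation}
A bond \emph{crosses} a set of faces $A$ if exactly one of its two faces lies in $A$.

\begin{lemma}[Exchange property]\label{cut}
Let $A$ be a nonempty proper subset of the faces. There is a bond $g$ crossing $A$ such that either $Z_g=\emptyset$, or $Z_g=Z_f$ for some bond $f$ that does not cross $A$.
\end{lemma}

\begin{proof}
\emph{Step 1. A nonempty $Z_g$ is a simple cycle through $g$.}
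Let $g=uv$, and suppose that $x_u+x_v$ contains a cycle $Q$. Each bond of $Q$ lies in exactly one of $x_u$ and $x_v$, so
\[
w(x_u+Q)+w(x_v+Q)=E_u+E_v .
\]
This contradicts the uniqueness of the ground states. Hence $x_u+x_v$ has no cycle. Its only faces of odd degree are $u$ and $v$, so it is a simple path from $u$ to $v$. Either this path is $g$ itself and $Z_g=\emptyset$, or it avoids $g$ and $Z_g$ is a simple cycle through $g$.

\emph{Step 2. If $f\in Z_g$, then $h(f)\le h(g)$, and equality implies $Z_f=Z_g$.}
Write $Z=Z_g$. By Step 1, $g$ lies in both of $x_u,x_v$ or in neither. If it lay in both, removing it from each would give $E_v\le E_u-w_g$ and $E_u\le E_v-w_g$, which is impossible. So it lies in neither. Since $x_u+Z=x_v+g$, we get $w(x_u)+w(x_u+Z)=2h(g)$.

The sum $w(y)+w(y+Z)$ depends only on the part of $y$ outside $Z$. Therefore
\begin{equation}\label{sum}
w(y)+w(y+Z)=2h(g)\quad\text{whenever $y$ agrees with $x_u$ outside $Z$.}
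\end{equation}
Now let $f=st\in Z$. Adding to $x_u$ an arc of $Z$ from $u$ to $s$ gives such a $y$ in $\Omega_s$. Replacing $y$ by $y+Z$ if necessary, we may assume $f\notin y$. Then $y'=y+Z+f$ lies in $\Omega_t$, and $w(y')=w(y+Z)-w_f$. By Eq.~(\ref{sum}),
\[
2h(f)=E_s+E_t+w_f\le w(y)+w(y')+w_f=2h(g).
\]
Equality forces $x_s=y$ and $x_t=y'$, and then $Z_f=Z$.

\emph{Step 3. A nonempty $Z_g$ contains an odd number of bonds of height $h(g)$.}
Every face on the cycle meets two of its bonds, so
\begin{equation}\label{tele}
\sum_{f=st\in Z_g}(x_s+x_t)=\emptyset .
\end{equation}
We ask which of the terms $x_s+x_t=Z_f+f$ contain $g$. If $h(f)<h(g)$, Step 2 applied to $f$ shows that all bonds of this term have height at most $h(f)$, so $g$ is absent. If $h(f)=h(g)$, the term equals $Z_g+f$, which contains $g$ exactly when $f\ne g$. By Eq.~(\ref{tele}), $g$ lies in an even number of terms. So the cycle has an even number of bonds of height $h(g)$ besides $g$ itself.

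\emph{Step 4.}
The dual graph is connected, so some bond crosses $A$. Let $g$ be one of least height, and suppose $Z_g\ne\emptyset$. The cycle $Z_g$ has an even number of bonds crossing $A$. By Step 2 and the choice of $g$, all of them have height $h(g)$. By Step 3 there is then a bond $f\in Z_g$ of height $h(g)$ that does not cross $A$. By Step 2, $Z_f=Z_g$.
\end{proof}

\section{Beyond single spin-flips: level crossings at fixed transverse field}\label{fixed}

Before turning to the Monte Carlo dynamics, we follow the ground states within one stage as the weight $\mu$ of the new bond $b$ grows continuously from zero.

Let $\xi_v$ be the lowest configuration of $\Omega_v$ that contains $b$, and $\zeta_v$ the lowest that does not. Both classes are nonempty, since flipping a spin at one end of $b$ exchanges them. The two minima are unique and independent of $\mu$. Set
\begin{equation}\label{muv}
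\mu_v=w(\zeta_v)-w(\xi_v+b),\qquad C_v=\xi_v+\zeta_v .
\end{equation}
The ground state is $\xi_v$ for $\mu<\mu_v$ and $\zeta_v$ for $\mu>\mu_v$.

The number $\mu_v$ is a sum of the weights in $C_v+b$, with coefficients $\pm1$. This set is nonempty, because $b$ alone is not a wall. Moreover, $x\mapsto x+b$ maps $\Omega_o$ onto $\Omega_p$. These remarks and rational independence give
\begin{equation}\label{facts}
\mu_v\ne0,\qquad \mu_u=\mu_v\ \Rightarrow\ C_u=C_v,\qquad \mu_p=-\mu_o .
\end{equation}

The cluster inside $C_v$ may be very large, and then single spin-flips connect the two crossing levels only at high order in $\Gamma$. Bred clusters connect them in at most two steps.

\begin{lemma}\label{cross}
If $\mu_v>0$, then $C_v=Z_g$ or $C_v=Z_f+Z_g$ for some bonds $f,g$, where the walls are bred from the ground states just below $\mu_v$.
\end{lemma}

\begin{proof}
Let $A=\{u:\mu_u=\mu_v\}$. By Eq.~(\ref{facts}), $A$ is a proper subset of the faces, and as $\mu$ passes $\mu_v$ all the ground states in $A$ change by the same wall $C_v$. The other ground states do not change. So the bred walls just above $\mu_v$ are $Z'_f=Z_f+C_v$ if $f$ crosses $A$, and $Z'_f=Z_f$ otherwise. Lemma~\ref{cut}, applied just above $\mu_v$, gives $Z_g+C_v=\emptyset$ or $Z_g+C_v=Z_f$.
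\end{proof}

We also need to keep the other levels away. Call the couplings \emph{regular} if the following hold at every stage and for all faces $u,v$.
\begin{enumerate}
\item[(a)] Every other configuration of $\Omega_v$ containing $b$ lies at least $\Delta$ above $\xi_v$, and every other configuration not containing $b$ lies at least $\Delta$ above $\zeta_v$.
\item[(b)] $|\mu_v|>4\Delta$ and $|\mu_v-w_b|>4\Delta$. Also $|\mu_u-\mu_v|>4\Delta$ unless $\mu_u=\mu_v$.
\end{enumerate}
The next estimate follows the standard isolation argument \cite{MVV,BV}.

\begin{lemma}\label{reg}
With $\Delta$ as in Eq.~(\ref{par}), the couplings are regular with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Put $z_f=\operatorname{sgn}J_f$ if $f\notin x$, and $z_f=-\operatorname{sgn}J_f$ if $f\in x$. The condition $x\in\Omega_v$ becomes $\partial\{f:z_f=-1\}=o+v$, which does not involve the couplings. The energy is $-\sum_fJ_fz_f$ plus a constant. Let $F_v^\pm$ be the minimum of $-\sum_{f\ne b}J_fz_f$ over $\Omega_v$ with $z_b=\pm1$. Then $\mu_v=\operatorname{sgn}(J_b)\,(F_v^+-F_v^-)$.

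For (a), fix a stage, a face and the value of $z_b$. Suppose the two lowest configurations are closer than $\Delta$. They differ on some bond $f\neq b$, so they are the minima under the constraints $z_f=+1$ and $z_f=-1$. For fixed $f$, the difference of these two minima is $\pm2J_f$ plus a function of the other couplings. It is smaller than $\Delta$ in modulus with probability at most $\phi\Delta$. Summing over all choices, (a) fails with probability at most $2m^3\phi\Delta$.

For (b), $|\mu_v-w_b|=|F_v^+-F_v^--2J_b|$ is at most $4\Delta$ with probability at most $4\phi\Delta$. Over all stages and faces this contributes at most $4m^2\phi\Delta$.

The remaining conditions concern at most $m^3$ functions $D$, each equal to some $F_v^+-F_v^-$ or to a difference of two of these. As a function of one coupling $J_f$, each $F_v^\pm$ has slopes $\pm1$ and at most one kink. So $D$ has at most five linear pieces, all with even integer slopes. The values of $J_f$ at which the slope is nonzero and $|D|\le4\Delta$ therefore have total length at most $20\Delta$. Almost surely $D$ is locally a homogeneous linear form in the couplings, so $D\ne0$ requires a nonzero slope for some $f$. Hence $0<|D|\le4\Delta$ has probability at most $20m\phi\Delta$.

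The three contributions add up to at most $26m^4\phi\Delta=\delta$.
\end{proof}

Let $\mathcal C(\mu)$ be the set of nonempty walls of the form $Z_f$ or $Z_f+Z_g$, bred from classical ground states at the earlier value $\max(0,\mu-2\Delta)$ of the weight. Ties are broken arbitrarily. This set has $n\le m^2$ elements, and it depends only on the past of the schedule.

\begin{theorem}\label{gap}
Let the couplings be regular and $0<\Gamma\le\Delta/(3m^4)$. At every stage, in every replica $v$, and for all $\mu\in[0,w_b]$, the Hamiltonian
\[
H=w-\Gamma\sum_{C\in\mathcal C(\mu)}X_C
\]
on $\Omega_v$, with weight $\mu$ on $b$, has spectral gap at least $\Gamma$. Thus, with probability at least $1-\delta$, a gap $\delta/(78\phi m^8)$ is maintained along the entire schedule.
\end{theorem}

\begin{proof}
The kinetic term has norm at most $n\Gamma$. If $|\mu-\mu_v|\ge\Delta$, the classical gap is at least $\Delta$ by (a). The gap of $H$ is then at least $\Delta-2n\Gamma\ge\Gamma$.

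Suppose $|\mu-\mu_v|<\Delta$. By (b), $\mu_v>4\Delta$, and no $\mu_u$ lies in $[\mu-2\Delta,\mu_v)$. Lemma~\ref{cross} then gives $C_v\in\mathcal C(\mu)$.

Let $P$ project onto the span of $\xi_v$ and $\zeta_v$, let $Q=1-P$, and let $E$ be the classical ground-state energy. The $2\times2$ matrix $PHP$ has off-diagonal element $-\Gamma$, so its eigenvalues satisfy $\lambda_0\le E$ and $\lambda_1\ge\lambda_0+2\Gamma$. By (a), $QHQ\ge(E+\Delta-n\Gamma)Q$. The two blocks are coupled by
\[
2|\langle P\psi|H|Q\psi\rangle|\le2n\Gamma\|P\psi\|\,\|Q\psi\|\le\Gamma\|P\psi\|^2+n^2\Gamma\|Q\psi\|^2 .
\]
Let $\psi$ be a unit vector orthogonal to the lower eigenvector of $PHP$. Since $\Delta\ge(n^2+n+1)\Gamma$,
\[
\langle\psi|H|\psi\rangle\ge(\lambda_1-\Gamma)\|P\psi\|^2+(E+\Delta-n\Gamma-n^2\Gamma)\|Q\psi\|^2\ge\lambda_0+\Gamma .
\]
By the min-max principle the second eigenvalue of $H$ is at least $\lambda_0+\Gamma$, while the first is at most $\lambda_0$.
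\end{proof}

\section{GFMC Quantum Annealing}\label{anneal}

We now analyze the algorithm of Sec.~\ref{ideas}. It raises the weight of $b$ in a single step. It can do so because the inherited configurations remain available as parents, which lets the rounds reproduce the level crossings in their proper order.

\begin{lemma}\label{proj}
Let the couplings be regular. Suppose that the ground state of $\Omega_v$ at $\mu=w_b$ is either $y_v$ or one of the children of $v$. Then the GFMC run returns it with probability at least $1-2\eta$.
\end{lemma}

\begin{proof}
Since $n_v\int\Gamma\,dt=1$, the number of jumps of a walker is a Poisson variable of mean one. A walker stays at $y_v$ with probability at least $e^{-1}$. It makes exactly one jump, to a given child, with probability at least $e^{-1}/n_v$. So the probability that no walker is in the ground state at $t=1$ is at most $\exp[-M_v/(3n_v)]\le\eta$.

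There are no jumps after $t=1$. Let $E$ be the ground-state energy. By (a) and (b), all other configurations have energy at least $E+\Delta$. All energies lie in $[0,W]$. Drop from Eq.~(\ref{weight}) the kinetic factor, which is common to all walkers. A walker ending in the ground state then has weight at least $e^{-W-Et_v}$, and any other walker has weight at most $e^{-(E+\Delta)t_v}$. If some walker is in the ground state, the branching therefore selects a wrong configuration with probability at most $M_ve^{W-\Delta t_v}=\eta$.
\end{proof}

We count each arithmetic operation, elementary function and random number as one operation.

\begin{theorem}\label{main}
Let $G$ be a connected simple planar graph with $N$ spins, with independent couplings whose densities are bounded by $\phi$. With probability at least $1-\delta$ the couplings are regular. For regular couplings, GFMC-QA with cross-breeding returns the ground state of $H_{cl}$ with probability at least $1-\delta$. For all couplings it uses $O(N^2\ln(N/\delta))$ walkers per round and $O(N^5\ln(N/\delta))$ operations on average, with absolute implied constants.
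\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{reg}. Assume that the couplings are regular. Say that a GFMC run \emph{fails} if the hypothesis of Lemma~\ref{proj} holds and the ground state is not returned. Given the past, this has probability at most $2\eta$. There are $\sum_{k\le K}k(k+1)\le m^3$ runs, so with probability at least $1-\delta$ none fails. On this event we show by induction that every stage ends with all replicas in their ground states. This is true of $G_0$.

Consider stage $k$. By induction the $x^0_v$ are the ground states at $\mu=0$. Let $x^1_v$ be the ground states at $\mu=w_b$, and let
\[
B=\{v:\ y_v\ne x^1_v\}.
\]
Initially $B=\{v:0<\mu_v<w_b\}$. One of $\mu_o,\mu_p$ is negative by Eq.~(\ref{facts}), so $|B|\le k$. Since no run fails, no face ever enters $B$. It is therefore enough to show that a nonempty $B$ loses a face in each round.

Let $\mu^*=\min_{v\in B}\mu_v$ and $A=\{v\in B:\mu_v=\mu^*\}$. This is a nonempty proper set of faces, and by Eq.~(\ref{facts}) they share one wall $C_v=C$. Let $x_v$ denote the ground states at a value of $\mu$ just above $\mu^*$, and let $Z_f$ be the walls bred from them. Define
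\begin{equation}\label{av}
a_v=\begin{cases}x_v+C,&v\in A,\\ x_v,&v\notin A.\end{cases}
\end{equation}
Every $a_v$ is a parent in the current round, as the following three cases show.
\begin{itemize}
\item If $v\in A$, then $x_v=\zeta_v=x^1_v$ and $a_v=\xi_v=x^0_v$.
\item If $\mu_v<0$ or $\mu_v>\mu^*$, the ground state has not changed since $\mu=0$, so $a_v=x^0_v$.
\item If $0<\mu_v\le\mu^*$ and $v\notin A$, then $v\notin B$, so $a_v=\zeta_v=x^1_v=y_v$.
\end{itemize}

Apply Lemma~\ref{cut} to $A$, and write the resulting bond as $g=uv$ with $v\in A$ and $u\notin A$. By the definition of $Z_g$,
\[
x^1_v=x_v=a_u+g+Z_g .
\]
If $Z_g=\emptyset$, this is a child of the first kind in Eq.~(\ref{children}). Otherwise $Z_g=Z_f$ for a bond $f=st$ that does not cross $A$. Equation~(\ref{av}) then gives $x_s+x_t=a_s+a_t$, so
\[
x^1_v=a_u+g+(a_s+a_t+f)
\]
is a child of the second kind. In both cases the run in replica $v$ returns $x^1_v$, and $v$ leaves $B$. This completes the induction. After stage $K$, the representative $y_o$ is the ground state on $G$.

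It remains to count operations. By Eqs.~(\ref{count}) and (\ref{par}), a round uses $O(m^2\ln(1/\eta))$ walkers. Each makes one jump on average. Building a child, making a jump and evaluating an energy each cost $O(m)$ operations. The weight is integrated exactly between jumps, so the waiting time $t_v$ costs a single multiplication. There are $K(K+1)/2=O(m^2)$ rounds, and $m\le3N$.
\end{proof}

For bounded couplings and fixed $\phi$, the times $t_v$ are polynomial in $N/\delta$. So the total imaginary time is polynomial as well.

\begin{corollary}
For every planar instance with integer couplings, including every planar $\pm J$ instance, a ground state can be found with probability at least $1-2\delta$ at the cost stated in Theorem~\ref{main}.
\end{corollary}

\begin{proof}
Add to each coupling an independent variable uniform in $[-1/(4m),1/(4m)]$, and apply Theorem~\ref{main} with $\phi=2m$. Each value of $H_{cl}$ moves by at most $1/4$, and the original values are integers. A ground state of the perturbed instance is therefore a ground state of the original one.
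\end{proof}

Finally we turn to the quantity studied in Ref.~\cite{SS}.

\begin{corollary}\label{res}
Consider the $L\times L$ square lattice, with free or periodic boundaries and couplings uniform in $[-2,2]$. For an integer $2\le\ell\le L$, cut it into open rectangles with sides at most $\ell$, and run the algorithm on each with $\delta=1/\ell$. This costs $\tau=O(\ell^8\ln\ell)$ operations per spin, and the average residual energy per spin is at most $24/\ell$. Hence, with a constant independent of $L$,
\begin{equation}\label{power}
\epsilon_{res}\le\mathrm{const}\times\Big(\frac{\ln\tau}{\tau}\Big)^{1/8}.
\end{equation}
\end{corollary}

\begin{proof}
The cost follows from Theorem~\ref{main}, since a rectangle has at most $\ell^2$ spins. Cutting every $\ell$ rows and columns removes at most $2L\lceil L/\ell\rceil\le4N/\ell$ bonds. The energy of the output exceeds the true minimum by at most $2\sum_{\rm cut}|J_f|$, plus the excess energy of each rectangle over its own minimum. The mean of $|J_f|$ is $1$, so the first term averages to at most $8N/\ell$. A rectangle of $r$ spins has at most $2r$ bonds, so its excess is at most $8r$. This excess is nonzero with probability at most $2/\ell$. The second term thus averages to at most $16N/\ell$.
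\end{proof}

\section{Discussion and Conclusions}\label{concl}

We have shown that GFMC-QA can solve the planar Ising spin-glass in polynomial time. On the ensemble for which Ref.~\cite{SS} observed a slow decay like that of CA, the residual energy obeys the power law (\ref{power}), with all replicas and walkers included in the cost. Good trial wavefunctions, which that work identified as the missing ingredient, are not necessary if the kinetic term and the schedule may be changed. Replicas that differ in the position of a defect already contain the droplet that will flip at the next level crossing, whatever its size.

The results have several limits. First, the logarithmic laws for CA, PIMC-QA and single-flip GFMC-QA are taken from the numerical and phenomenological literature. We prove no lower bounds for those methods. Second, the exponents are large. Exact matching is much faster, and our bound gives no practical advantage at the size $L=80$ of Ref.~\cite{SS}. Third, the field in Eq.~(\ref{Hround}) is weak, and the proof of Theorem~\ref{main} also applies if each run is replaced by choosing the lowest-energy configuration among $y_v$ and its children. The gain is due to the bred kinetic term and is not a quantum speed-up. Fourth, exactness relies on planarity and on the absence of longitudinal fields. On the torus we obtain only Corollary~\ref{res}.

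The question of Ref.~\cite{SS}, how to describe variationally the glassy ground state in an ordinary transverse field, is bypassed here and remains open. For the purpose of optimization on planar graphs, cross-breeding gives GFMC-QA a polynomial guarantee that, to our knowledge, is not available for CA or PIMC-QA.

\end{document}
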